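\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,dsfont}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\makeatletter\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}\makeatother
\allowdisplaybreaks

\title{\bf A short proof of the law of the iterated logarithm for the discrepancy of geometric progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\blfootnote{{\bf keywords:} discrepancy, Koksma's theorem, law of the iterated logarithm, coupling, oscillatory integrals}

\begin{abstract}
Let $\xi>0$, and let $(s_n)_{n\ge1}$ be a strictly increasing sequence of positive integers. Aistleitner proved that for almost all $x>1$ the discrepancy of $(\{\xi x^{s_n}\})_{n\ge1}$ obeys the same law of the iterated logarithm as the discrepancy of independent random points. We give a short proof of this theorem. It shows that the sequence can be coupled with independent, uniformly distributed points in such a way that the two counting functions differ by $\mathcal{O}(N^{1/3+\ve})$, uniformly over all intervals.
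\end{abstract}

\section{Introduction and statement of results}

The \emph{discrepancy} of the first $N$ terms of a sequence $(x_n)_{n\ge1}$ in $[0,1)$ is
$$
D_N(x_n)=\sup_{0\le a<b\le1}\left|\frac1N\sum_{n=1}^N\mathds{1}_{[a,b)}(x_n)-(b-a)\right|.
$$
Restricting the supremum to $a=0$ gives the \emph{star-discrepancy} $D_N^*(x_n)$. The sequence is uniformly distributed modulo 1 exactly when these quantities tend to zero; see~\cite{kn} for background. The usual benchmark is a sequence $(U_n)_{n\ge1}$ of independent random variables, each uniformly distributed on $[0,1)$. It satisfies the Chung--Smirnov law of the iterated logarithm (LIL)
\begin{equation}\label{cs}
\limsup_{N\to\infty}\frac{\sqrt N D_N(U_n)}{\sqrt{\log\log N}}
=\limsup_{N\to\infty}\frac{\sqrt N D_N^*(U_n)}{\sqrt{\log\log N}}
=\frac1{\sqrt2}\qquad\textup{a.s.};
\end{equation}
see Chung~\cite{chung} and Cassels~\cite{casselsLIL}.\footnote{Both equalities can also be read off from Finkelstein's theorem~\cite{fink}. It states that almost surely the functions $t\mapsto(\#\{n\le N:U_n\le t\}-Nt)/\sqrt{2N\log\log N}$ are relatively compact in the uniform norm on $[0,1]$, and that their limit points are the absolutely continuous $f$ with $f(0)=f(1)=0$ and $\int_0^1 (f')^2\le1$. For such $f$ we have $|f(b)-f(a)|=|\int_0^1 f'\cdot(\mathds{1}_{[a,b)}-(b-a))|\le1/2$, with equality for $f(t)=\min\{t,1-t\}$ and $[a,b)=[0,1/2)$.}\\

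Koksma~\cite{kok} showed that the fractional parts $\{\xi x^{s_n}\}$ are uniformly distributed for almost all $x>1$. Upper bounds for their discrepancy, larger than the order in~\eqref{cs} by logarithmic factors, are due to Erd\H os and Koksma~\cite{ek} and to Cassels~\cite{cassels}. If instead $x$ is fixed and $\xi$ varies, the problem belongs to the theory of lacunary series. There Philipp~\cite{philipp} proved a bounded LIL, and Fukuyama~\cite{fuku} found the exact constants for geometric progressions. Results of this kind can be transferred to typical $x$ by Fubini's theorem, but only for almost all $\xi$. The following theorem, which holds for every $\xi$, is the main result of Aistleitner's paper~\cite{aist}.

\begin{theorem}[Aistleitner]\label{th1}
Let $\xi>0$, and let $s_1<s_2<\dots$ be positive integers. Then almost every $x>1$ satisfies
$$
\limsup_{N\to\infty}\frac{\sqrt N D_N(\{\xi x^{s_n}\})}{\sqrt{\log\log N}}
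=\limsup_{N\to\infty}\frac{\sqrt N D_N^*(\{\xi x^{s_n}\})}{\sqrt{\log\log N}}
=\frac1{\sqrt2}.
$$
\end{theorem}

The proof in~\cite{aist}, which is the only one known to us, builds the LIL in stages. Exponential and maximal inequalities give two bounded LILs, one for the tails of Fourier series and one for short intervals. A martingale approximation, a calculation of conditional variances and Strassen's martingale LIL give the exact constant for trigonometric polynomials. The result is then extended to functions of bounded variation, and finally to the discrepancy.\\

Our aim is to give a proof which needs none of these steps. We compare the sequence directly with independent points, and obtain the following stronger statement.

\begin{theorem}\label{th2}
Let $\xi$ and $(s_n)_{n\ge1}$ be as in Theorem~\ref{th1}, let $1<A<B$, and let $\ve>0$. On a suitable probability space there exist a random variable $x$, uniformly distributed on $[A,B]$, and a sequence $(U_n)_{n\ge1}$ of independent random variables, uniformly distributed on $[0,1)$, such that
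\begin{equation}\label{main}
\sup_{0\le a<b\le1}\left|\sum_{n=1}^N\mathds{1}_{[a,b)}(\{\xi x^{s_n}\})-\sum_{n=1}^N\mathds{1}_{[a,b)}(U_n)\right|
=\mathcal{O}\big(N^{1/3+\ve}\big)\qquad\textup{a.s.}
\end{equation}
\end{theorem}

Theorem~\ref{th1} follows at once from Theorem~\ref{th2} and~\eqref{cs}. The classical law~\eqref{cs} for independent points is the only limit theorem needed for this, since the proof of Theorem~\ref{th2} uses none. Other results for independent points carry over in the same way. Kolmogorov's limit theorem is an example; see~\cite{arn} for its role in Arnold's questions on geometric progressions.

\begin{corollary}\label{co1}
If $x$ is uniformly distributed on $[A,B]\subset(1,\infty)$, then for every $t>0$
$$
\lim_{N\to\infty}\p\left(\sqrt N D_N^*(\{\xi x^{s_n}\})\le t\right)=\sum_{j\in\Z}(-1)^je^{-2j^2t^2}.
$$
\end{corollary}

The proof rests on two observations.
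\begin{itemize}
\item Consider the joint distribution of the first $2N$ points. Every Fourier coefficient whose frequencies are at most $N$, and which involves one of the last $N$ points, is $\mathcal{O}(\exp(-cN/\log N))$. This holds no matter how many of the frequencies are nonzero.
\item The discrepancy is only needed up to an error $o(\sqrt N)$ in the counts, so we may add some noise to the points and to the counts. After that, the Fourier coefficients enter with total weight only $\exp(\mathcal{O}(N^{1-c}))$. Hence the noisy counts are close, in total variation, to those of independent points.
\end{itemize}

Several ingredients have earlier sources. Oscillatory integrals involving several powers of $x$ underlie the work of Niederreiter and Tichy~\cite{nt}. The closest estimate we know is that of Aistleitner, Baker, Technau and Yesha~\cite{abty}, for phases with a bounded number of terms. To allow any number of terms we use the classical minimum modulus argument from complex analysis (cf.~\cite{levin}). The passage from characteristic functions to a coupling goes back to Berkes and Philipp~\cite{bp}; we add band-limited noise as Gou\"ezel~\cite{gou} does, and Lemma~\ref{lcoup} is an application of Berbee's coupling~\cite{berbee}. Dyadic decompositions are standard in this subject~\cite{aist,philipp}, and perturbing each dyadic count separately is a device from differential privacy~\cite{dnpr}. The principle that small Fourier coefficients can substitute for independence is familiar from small-bias probability spaces~\cite{nn}. What we need of these ideas is proved below.\\

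Section~\ref{pre} fixes the notation. The two observations are made precise in Sections~\ref{osc} and~\ref{approx}, and the theorems are deduced in Sections~\ref{sth2} and~\ref{sth1}.

\section{Preliminaries}\label{pre}

We fix $\xi,A,B,\ve$, choose numbers $1/3<\gamma<\lambda<\min\{1/2,\,1/3+\ve\}$, and put
$$
\sigma_k=2^{\gamma k},\qquad\tau_k=2^{\lambda k},\qquad k\ge1.
$$
The letters $c,C$ denote positive constants which may change from line to line. These, and the constants implied by $\ll$ and $\mathcal{O}$, depend only on the fixed parameters. The one exception is the constant in~\eqref{main}, which is random. We write $e(t)=e^{2\pi it}$, and $\widehat g(h)=\int_0^1g(y)e(-hy)\,dy$ for a 1-periodic function $g$.\\

If $\phi$ is a smooth real function such that $\phi'$ is monotonic and $|\phi'|\ge\rho>0$ on $[\alpha,\beta]$, then integration by parts gives van der Corput's bound
\begin{equation}\label{vdc}
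\left|\int_\alpha^\beta e(\phi(x))\,dx\right|\le\frac1{2\pi}\left(\frac2\rho+\int_\alpha^\beta\left|\left(\frac1{\phi'}\right)'\right|dx\right)\le\frac1\rho.
\end{equation}

\emph{Noise.} We fix a real random variable $Z$ which has a density, has finite moments of all orders, and satisfies
\begin{equation}\label{band}
\E\,e(tZ)=0\qquad\textrm{for $|t|\ge1/2$}.
\end{equation}
To obtain one, take a smooth real function $\psi$ supported in $[0,1/2]$ with $\int\psi^2=1$, and let the density of $Z$ be the squared modulus of the Fourier transform of $\psi$. This density decreases rapidly, and $\E\,e(tZ)=\int\psi(u)\psi(u+t)\,du$.\\

\emph{Boxes.} For $k\ge1$ let $\Delta_k=\{2^k,\dots,2^{k+1}-1\}$. A \emph{box of level $k$} is a subset of $\Delta_k\times[0,1)$ of the form
$$
Q=\{a2^i,\dots,(a+1)2^i-1\}\times\big[b2^{-\ell},(b+1)2^{-\ell}\big),
$$
where $a,b,i,\ell$ are integers and $0\le i,\ell\le k$. Its area is $|Q|=2^{i-\ell}$. There are fewer than $4^{k+1}$ boxes of level $k$. We call such a box \emph{large} if $|Q|\ge\sigma_k$, and write $\cQ_k$ for the set of large boxes of level $k$. The boxes of each of the $(k+1)^2$ shapes form a partition of $\Delta_k\times[0,1)$. Hence every point lies in at most $(k+1)^2$ boxes from $\cQ_k$, and
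\begin{equation}\label{number}
\#\cQ_k\le(k+1)^2\,2^{(1-\gamma)k}.
\end{equation}

\section{An oscillatory integral}\label{osc}

\begin{lemma}\label{losc}
Let $P$ be a polynomial of degree $d\ge2$ whose coefficients are integers of absolute value at most $d$. Then
$$
\left|\int_A^Be(\xi P(x))\,dx\right|\ll\exp\left(-\frac{cd}{\log d}\right).
$$
\end{lemma}

\emph{Proof of Lemma~\ref{losc}:}~We show that $P'$ is exponentially large except near $\mathcal{O}(\log d)$ points. The polynomial $R(z)=z^{d-1}P'(1/z)$ satisfies $|R(0)|\ge1$, and $|R(z)|\le d^3$ for $|z|\le1$. Put $r=A^{-1/2}$, let $z_1,\dots,z_m$ be the zeros of $R$ in $|z|<r$, listed with multiplicity, and set
$$
G(z)=R(z)\prod_{j=1}^m\frac{1-\overline{z_j}z}{z-z_j}.
$$
Then $G$ is a polynomial without zeros in $|z|<r$. On the unit circle $|G|=|R|$, so $|G|\le d^3$ in the unit disc. From $r^{-m}\le|G(0)|\le d^3$ we get
\begin{equation}\label{zeros}
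m\le\frac{6\log d}{\log A}.
\end{equation}
The function $\log(d^3/|G|)$ is nonnegative and harmonic in $|z|<r$, and is at most $3\log d$ at the origin. By Harnack's inequality it is at most $\frac{1+r}{1-r}\cdot3\log d$ for $|z|\le r^2=1/A$. Thus $|G|\ge d^{-C}$ in this smaller disc, and for $x\in[A,B]$
\begin{equation}\label{lower}
|P'(x)|=x^{d-1}|R(1/x)|\ge A^{d-1}d^{-C}\prod_{j=1}^m\frac{|1/x-z_j|}2.
\end{equation}
Let $\eta=\exp\big(-(\log A)^2d/(12\log d)\big)$, so that $\eta^m\ge A^{-d/2}$ by~\eqref{zeros}. For each $j$, the points $x\in[A,B]$ with $|1/x-z_j|<2\eta$ form a (possibly empty) interval of length at most $4B^2\eta$. On the rest of $[A,B]$ we have $|P'|\ge A^{d/2-1}d^{-C}$ by~\eqref{lower}. Cutting at the zeros of $P''$, we split this remaining set into at most $m+d$ intervals on which $P'$ is monotonic. By~\eqref{vdc} the integral is therefore
$$
\ll m\eta+(m+d)\,d^CA^{-d/2}\ll\exp(-cd/\log d).
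$$
This proves Lemma~\ref{losc}.

\section{Approximation by independent points}\label{approx}

Let $x$ be uniformly distributed on $[A,B]$, and let $U_n$, $n\ge1$, be uniformly distributed on $[0,1)$. Let $Z_n$, $Z_Q$, $\widetilde Z_Q$ be copies of $Z$, indexed by the integers $n\ge2$ and by the large boxes $Q$ of all levels. For the moment all these random variables are independent. We perturb our sequence by setting
$$
X_n=\big\{\xi x^{s_n}+\sigma_k2^{-k}Z_n\big\},\qquad n\in\Delta_k,
$$
and introduce the counting measures
$$
\mu(S)=\#\{n\ge2:~(n,X_n)\in S\},\qquad\nu(S)=\#\{n\ge2:~(n,U_n)\in S\}.
$$
The noisy counts of level $k$ are the random vectors
$$
Y_k=\big(\mu(Q)+\sigma_kZ_Q\big)_{Q\in\cQ_k},\qquad
W_k=\big(\nu(Q)+\sigma_k\widetilde Z_Q\big)_{Q\in\cQ_k}.
$$
Note that $W_1,W_2,\dots$ are independent.

\begin{lemma}\label{ltv}
The densities of the random vectors $(Y_1,\dots,Y_{k-1},Y_k)$ and $(Y_1,\dots,Y_{k-1},W_k)$ have $L^1$-distance $\ll2^{-k/2}$.
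\end{lemma}

\begin{lemma}\label{lcoup}
The families $(x,(Z_n),(Z_Q))$ and $((U_n),(\widetilde Z_Q))$ can be redefined on a common probability space, each family keeping its own distribution, such that almost surely $Y_k=W_k$ for all sufficiently large $k$.
\end{lemma}

\emph{Proof of Lemma~\ref{ltv}:}~We first compare the characteristic functions $\Phi$ and $\widetilde\Phi$ of the two vectors at a point $\theta=(\theta_Q)$, where $Q$ runs through $\cQ_1\cup\dots\cup\cQ_k$. For $2\le n<2^{k+1}$ define a 1-periodic function $g_n$ by
$$
g_n(y)=e\Bigg(\sum_{Q:~(n,y)\in Q}\theta_Q\Bigg),\qquad0\le y<1.
$$
With $\kappa(\theta)=\prod_{j\le k}\prod_{Q\in\cQ_j}\E\,e(\sigma_j\theta_QZ)$, independence gives
$$
\Phi(\theta)=\kappa(\theta)\,\E\Bigg(\prod_{n=2}^{2^{k+1}-1}g_n(X_n)\Bigg),\qquad
\widetilde\Phi(\theta)=\kappa(\theta)\,\E\Bigg(\prod_{n=2}^{2^k-1}g_n(X_n)\Bigg)\prod_{n\in\Delta_k}\widehat{g_n}(0).
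$$
By~\eqref{band} both functions vanish unless
\begin{equation}\label{supp}
|\theta_Q|\le\frac1{2\sigma_j}\qquad\textrm{for all $j\le k$ and $Q\in\cQ_j$}.
\end{equation}
So assume~\eqref{supp}, and let $n\in\Delta_j$. The sum defining $g_n(y)$ has at most $(j+1)^2$ terms, whence $|g_n-1|\le\pi(j+1)^2/\sigma_j$. Averaging over $Z_n$ replaces $g_n$ by the continuous function
$$
p_n(y)=\E\,g_n(y+\sigma_j2^{-j}Z),\qquad\textrm{for which}\qquad
\widehat{p_n}(h)=\widehat{g_n}(h)\,\E\,e(h\sigma_j2^{-j}Z).
$$
By~\eqref{band} this is a trigonometric polynomial with frequencies $|h|\le2^{j-1}/\sigma_j$. Its constant term is $\widehat{g_n}(0)$, which has modulus at most 1. For the other terms we apply the Cauchy--Schwarz inequality, and then Bessel's inequality to $g_n-1$. This yields
$$
\sum_h|\widehat{p_n}(h)|\le1+\left(\frac{2^j}{\sigma_j}\right)^{1/2}\frac{\pi(j+1)^2}{\sigma_j}=1+\pi(j+1)^22^{-\delta j},
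$$
where $\delta=(3\gamma-1)/2\in(0,1/4)$. Since $\Delta_j$ has $2^j$ elements, it follows that
\begin{equation}\label{weight}
\prod_{n=2}^{2^{k+1}-1}\sum_h|\widehat{p_n}(h)|\le\exp\big(Ck^22^{(1-\delta)k}\big).
\end{equation}
Now average over all the $Z_n$ and multiply out. With $n$ ranging over $2\le n<2^{k+1}$, we obtain the finite sum
$$
\Phi(\theta)=\kappa(\theta)\,\E\prod_np_n(\xi x^{s_n})
=\kappa(\theta)\sum_{(h_n)}\Bigg(\prod_n\widehat{p_n}(h_n)\Bigg)\,\E\,e\Bigg(\xi\sum_nh_nx^{s_n}\Bigg).
$$
The terms in which $h_n=0$ for all $n\in\Delta_k$ add up to exactly $\widetilde\Phi(\theta)$. In every other term $\sum_nh_nx^{s_n}$ is a polynomial of degree $d\ge2^k$, because the $s_n$ are distinct and $s_n\ge n$. Its coefficients satisfy $|h_n|\le2^k\le d$. Hence Lemma~\ref{losc} and~\eqref{weight} give
\begin{equation}\label{char}
|\Phi(\theta)-\widetilde\Phi(\theta)|\ll\exp\big(Ck^22^{(1-\delta)k}-c2^k/k\big)\ll\exp(-c2^k/k).
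\end{equation}

The region~\eqref{supp} has volume at most 1. By Fourier inversion, the two vectors have continuous densities whose difference is bounded everywhere by the right-hand side of~\eqref{char}. By~\eqref{number} the vectors have dimension $M\ll k^22^{(1-\gamma)k}$. The cube $[-2^{k+1},2^{k+1}]^M$ therefore contributes
$$
\ll2^{(k+2)M}\exp(-c2^k/k)\ll2^{-k/2}
$$
to the $L^1$-distance. All the counts lie in $[0,2^k]$, so either vector can leave this cube only if one of the $M$ copies of $Z$ attached to its coordinates exceeds $2^k/\sigma_k$ in absolute value. By Chebyshev's inequality, and since $\gamma<1/2$, this has probability
$$
\ll M2^{-2(1-\gamma)k}\ll k^22^{-(1-\gamma)k}\ll2^{-k/2}.
$$
This proves Lemma~\ref{ltv}.\\

\emph{Proof of Lemma~\ref{lcoup}:}~Let $q_k$ be the density of $W_k$, and let $f_k$ be the conditional density of $Y_k$ given $Y_1,\dots,Y_{k-1}$. Lemma~\ref{ltv} says that
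$$
\E\int|f_k-q_k|\ll2^{-k/2}.
$$
Start with the first family, and define random vectors $Y_k^*$ as follows, using new independent randomness for each $k$. With probability $\min\{1,q_k(Y_k)/f_k(Y_k)\}$ put $Y_k^*=Y_k$. Otherwise draw $Y_k^*$ from the density proportional to $(q_k-f_k)^+$.

Condition on all $Y_j$ and $Y_j^*$ with $j<k$. These $Y_j^*$ depend only on $Y_1,\dots,Y_{k-1}$ and on the added randomness, so $Y_k$ still has conditional density $f_k$. The second alternative occurs with conditional probability $\int(f_k-q_k)^+=\int(q_k-f_k)^+$. Thus $Y_k^*$ has conditional density
$$
\min\{f_k,q_k\}+(q_k-f_k)^+=q_k.
$$
Consequently the $Y_k^*$ are independent, and $(Y_k^*)_{k\ge1}$ has the same distribution as $(W_k)_{k\ge1}$. Moreover $\p(Y_k^*\ne Y_k)\ll2^{-k/2}$, so by the Borel--Cantelli lemma almost surely $Y_k^*=Y_k$ for all large $k$. Finally, draw the second family from its regular conditional distribution given $(W_k)_{k\ge1}$, evaluated at $(Y_k^*)_{k\ge1}$. This family then has the required distribution, and almost surely $W_k=Y_k^*$ for all $k$. This proves Lemma~\ref{lcoup}.

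\section{Proof of Theorem~\ref{th2}}\label{sth2}

We work on the probability space of Lemma~\ref{lcoup}; it remains to remove the noise. Almost surely the following statements hold for all sufficiently large $k$.
\begin{itemize}
\item[(a)] $Y_k=W_k$.
\item[(b)] $\sigma_k|Z_n|$, $\sigma_k|Z_Q|$ and $\sigma_k|\widetilde Z_Q|$ are at most $\tau_k$ for all $n\in\Delta_k$ and $Q\in\cQ_k$.
\item[(c)] $\nu(Q)\le5\tau_k$ for every box $Q$ of level $k$ with $|Q|\le2\tau_k$.
\end{itemize}
Indeed, (b) and (c) consist of $\mathcal{O}(4^k)$ inequalities. Each one in (b) fails with probability $\ll8^{-k}$, since $Z$ has moments of all orders. In (c) the variable $\nu(Q)$ is binomial with mean $|Q|$, so $\E\exp(\nu(Q))\le\exp(2|Q|)\le\exp(4\tau_k)$, and the inequality fails with probability at most $\exp(-\tau_k)$. Thus the Borel--Cantelli lemma applies.\\

The rest of the argument is deterministic. Fix $k$ for which (a), (b) and (c) hold. By (a) and (b) we have $|\mu(Q)-\nu(Q)|\le2\tau_k$ for all $Q\in\cQ_k$. Any other box $Q$ of level $k$ lies in a box $Q'\in\cQ_k$ with $|Q'|<2\sigma_k$, which is found by doubling one side at a time. By (c) we then have $\nu(Q)\le\nu(Q')\le5\tau_k$ and $\mu(Q)\le\mu(Q')\le7\tau_k$. Hence
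\begin{equation}\label{allboxes}
|\mu(Q)-\nu(Q)|\le7\tau_k\qquad\textrm{for every box $Q$ of level $k$}.
\end{equation}

Regard $[0,1)$ as a circle. Let $I$ be a half-open arc, and let $J$ be an initial segment of $\Delta_k$. Divide the circle into dyadic cells of length $w$, where $w$ is the power of 2 with $\tau_k\le2^kw<2\tau_k$. Let $I^+$ consist of the cells which meet $I$, together with their neighbours. We make three observations.
\begin{itemize}
\item If $n\in\Delta_k$ and $\{\xi x^{s_n}\}\in I$, then $X_n\in I^+$, since by (b) the perturbation is at most $w$.
\item By binary expansion $J\times I^+$ is a disjoint union of $\mathcal{O}(k^2)$ boxes, to which~\eqref{allboxes} applies.
\item The set $I^+\setminus I$ is covered by at most four cells, so $\nu(\Delta_k\times(I^+\setminus I))\le20\tau_k$ by (c).
\end{itemize}
Using them in this order, we obtain
$$
\#\big\{n\in J:~\{\xi x^{s_n}\}\in I\big\}\le\mu(J\times I^+)\le\nu(J\times I^+)+Ck^2\tau_k\le\nu(J\times I)+Ck^2\tau_k+20\tau_k.
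$$
The same inequality for the complementary arc gives the matching lower bound. Thus, uniformly in $I$ and $J$,
$$
\left|\sum_{n\in J}\mathds{1}_I(\{\xi x^{s_n}\})-\sum_{n\in J}\mathds{1}_I(U_n)\right|\ll k^22^{\lambda k}.
$$
The set $\{2,\dots,N\}$ consists of one initial segment of each $\Delta_k$ with $k\le\log_2N$. The index $n=1$ and the finitely many exceptional levels contribute an amount which is bounded in $N$. So the left-hand side of~\eqref{main} is almost surely of order at most $N^\lambda(\log N)^2$. Since $\lambda<1/3+\ve$, this proves Theorem~\ref{th2}.

\section{Proof of Theorem~\ref{th1}}\label{sth1}

Apply Theorem~\ref{th2} with some $\ve<1/6$. The two quantities
$$
N\big|D_N(\{\xi x^{s_n}\})-D_N(U_n)\big|\qquad\textrm{and}\qquad N\big|D_N^*(\{\xi x^{s_n}\})-D_N^*(U_n)\big|
$$
are bounded by the left-hand side of~\eqref{main}, and hence are almost surely $o(\sqrt N)$. By~\eqref{cs} the conclusion of Theorem~\ref{th1} holds with probability one. It involves only $x$, so it holds for Lebesgue-almost all $x\in[A,B]$. Countably many such intervals cover $(1,\infty)$, which proves Theorem~\ref{th1}.\\

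The same comparison proves Corollary~\ref{co1}, because by Kolmogorov's theorem the limit relation stated there holds for $\sqrt N D_N^*(U_n)$.

\begin{thebibliography}{99}
\small

\bibitem{aist} C.~Aistleitner. Quantitative uniform distribution results for geometric progressions. \emph{Israel J. Math.} 204 (2014), 155--197. arXiv:1210.4215.

\bibitem{arn} C.~Aistleitner. On some questions of V.I.~Arnold on the stochasticity of geometric and arithmetic progressions. arXiv:1406.5785.

\bibitem{abty} C.~Aistleitner, S.~Baker, N.~Technau and N.~Yesha. Gap statistics and higher correlations for geometric progressions modulo one. arXiv:2010.10355.

\bibitem{berbee} H.~C.~P.~Berbee. \emph{Random walks with stationary increments and renewal theory}. Mathematical Centre Tracts 112, Amsterdam, 1979.

\bibitem{bp} I.~Berkes and W.~Philipp. Approximation theorems for independent and weakly dependent random vectors. \emph{Ann. Probab.} 7 (1979), 29--54.

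\bibitem{cassels} J.~W.~S.~Cassels. Some metrical theorems of Diophantine approximation III. \emph{Proc. Cambridge Philos. Soc.} 46 (1950), 219--225.

\bibitem{casselsLIL} J.~W.~S.~Cassels. An extension of the law of the iterated logarithm. \emph{Proc. Cambridge Philos. Soc.} 47 (1951), 55--64.

\bibitem{chung} K.-L.~Chung. An estimate concerning the Kolmogoroff limit distribution. \emph{Trans. Amer. Math. Soc.} 67 (1949), 36--50.

\bibitem{dnpr} C.~Dwork, M.~Naor, T.~Pitassi and G.~N.~Rothblum. Differential privacy under continual observation. \emph{Proc. 42nd ACM Symposium on Theory of Computing} (2010), 715--724.

\bibitem{ek} P.~Erd\H os and J.~F.~Koksma. On the uniform distribution modulo 1 of lacunary sequences. \emph{Indag. Math.} 11 (1949), 79--88.

\bibitem{fink} H.~Finkelstein. The law of the iterated logarithm for empirical distributions. \emph{Ann. Math. Statist.} 42 (1971), 607--615.

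\bibitem{fuku} K.~Fukuyama. The law of the iterated logarithm for discrepancies of $\{\theta^nx\}$. \emph{Acta Math. Hungar.} 118 (2008), 155--170.

\bibitem{gou} S.~Gou\"ezel. Almost sure invariance principle for dynamical systems by spectral methods. \emph{Ann. Probab.} 38 (2010), 1639--1671.

\bibitem{kok} J.~F.~Koksma. Ein mengentheoretischer Satz \"uber die Gleichverteilung modulo Eins. \emph{Compositio Math.} 2 (1935), 250--258.

\bibitem{kn} L.~Kuipers and H.~Niederreiter. \emph{Uniform distribution of sequences}. Wiley, New York, 1974.

\bibitem{levin} B.~Ya.~Levin. \emph{Lectures on entire functions}. American Mathematical Society, Providence, 1996.

\bibitem{nn} J.~Naor and M.~Naor. Small-bias probability spaces: efficient constructions and applications. \emph{SIAM J. Comput.} 22 (1993), 838--856.

\bibitem{nt} H.~Niederreiter and R.~F.~Tichy. Solution of a problem of Knuth on complete uniform distribution of sequences. \emph{Mathematika} 32 (1985), 26--32.

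\bibitem{philipp} W.~Philipp. Limit theorems for lacunary series and uniform distribution mod 1. \emph{Acta Arith.} 26 (1975), 241--251.

\end{thebibliography}

\end{document}
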